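\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defin}[thm]{Definition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\bdd}{\partial}
\newcommand{\genus}{\operatorname{genus}}
\newcommand{\DD}{\mathcal{D}}

\begin{document}

\title{Equations over groups and the Schoenflies Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Scharlemann proved the Schoenflies Conjecture for embeddings of $S^3$ in $S^4$ of genus at most $3$. Using the Gerstenhaber--Rothaus theorem we obtain a reimbedding lemma that holds in every genus. With it we prove the conjecture for a class of embeddings of arbitrary genus which contains all those of genus $3$. We also show that one side of any embedding of genus $g\geq 3$ has a handle structure with at most $g/2$ handles of index $1$ and at most $g-3$ of index $3$.
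\end{abstract}

\maketitle

\section{Introduction and preliminaries}

Call a PL $3$-sphere $M\subset S^4$ {\em standard} if its closed complementary components $X$ and $Y$ are PL balls. The Schoenflies Conjecture asserts that every such sphere is standard.

By \cite{KL}, $M$ can be isotoped to a rectified critical level embedding. Its handles are then horizontal, with those of index $0$ and $1$ below the equator $S^3_0$ and the others above it. The {\em genus} $g$ of the embedding is the genus of the Heegaard surface $F=M\cap S^3_0$. Scharlemann showed that $M$ is standard if $g\leq 2$ \cite{S1}, and later if $g\leq 3$ \cite{S2}. His strategy in \cite{S2} is to reimbed $X$ or $Y$, in the spirit of Fox \cite{Fo}, until Property R applies. The reimbeddings used there act along surfaces of genus $1$ and $2$, and in genus $2$ they depend on sutured manifold theory.

We follow the same strategy, with a reimbedding that acts along surfaces of any genus. Exactly $g$ of the $1$-handles of $M$ have both ends on one component of the level surface to which they are attached. Each of these has its core on the $X$ side or on the $Y$ side. Let $n$ be the smaller of the two counts, so that $n\leq g/2$. With no restriction on $g$, or on the number of $0$- and $3$-handles, we show that $M$ is standard in each of these cases (Theorem \ref{thm:main}):
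\begin{itemize}
\item $n=0$.
\item $n=1$, and $F$ can be compressed into one of its sides in $S^3_0$ until every component has genus at most $2$.
\item $n=1$, and the handle counted by $n$ is the highest $1$-handle.
\end{itemize}
Every surface of positive genus in $S^3$ compresses, so the first two cases include all embeddings with $g\leq 3$. All three come from a bound on the handles of $X$ that holds for every embedding (Theorem \ref{thm:handles} and Corollary \ref{cor:bound}). We do not settle genus $4$ in full. Proposition \ref{prop:four} describes the cases that remain.

The new ingredient is the Gerstenhaber--Rothaus theorem on equations over groups. We apply it as Gordon did to ribbon concordances \cite[Lemma 3.1]{Gor}; see also \cite{DLVW}. In related work, Agol and Freedman \cite{AF} isotope any embedding with a unique local maximum so that all its generic levels are Heegaard surfaces of $S^3$, at the cost of stabilizations. Gabai \cite{Ga2} approaches the conjecture through pseudo-isotopy. A preprint of Po\'enaru \cite{Po} asserts that $X$ is always geometrically simply connected. None of these three papers is used in our proofs.

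All manifolds are PL, compact and orientable. Homology has integer coefficients. A ball counts as a handlebody of genus $0$. A {\em meridian} of a $3$-dimensional handlebody is a simple closed curve in its boundary that bounds a disk in it. Two handlebodies bounded by the same surface are regarded as equal if they have the same meridians.

\section{Property R and $4$-dimensional handlebodies}

This section collects known facts. A {\em $4$-dimensional handlebody} of genus $k$ is a copy of $\natural_k(S^1\times D^3)$.

\begin{thm}[Laudenbach--Po\'enaru \cite{LP}]\label{thm:LP}
Any homeomorphism between the boundaries of two $4$-dimensional handlebodies extends over the handlebodies.
\end{thm}

In the proof of \cite[Proposition 3.3]{S2} this is combined with Waldhausen's theorem \cite{Wa} to give the following.

\begin{lemma}\label{lemma:heeg}
Let $R$ be a $4$-dimensional handlebody and let $H\cup H'$ be a Heegaard splitting of $\bdd R$. Then $R$ is obtained from a collar $H\times I$ by attaching $\genus(H)-\genus(R)$ handles of index $2$ to $H\times\{1\}$. If this number is zero then $H=H'$.
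\end{lemma}

The weak generalized Property R conjecture for $n$ components says that if $n$ $2$-handles are attached to $B^4$ and the new boundary is $\#_n(S^1\times S^2)$, then the result is $\natural_n(S^2\times D^2)$. For $n=1$ it follows from Gabai's Property R theorem \cite{Ga1}.

\begin{thm}[{\cite[Section 2]{S2}}]\label{thm:R}
Let $W$ be a homology ball with boundary $S^3$, built from one $0$-handle, $n$ $1$-handles and $n$ $2$-handles. If $n\leq 1$, or more generally if weak generalized Property R holds for $n$ components, then $W\cong B^4$.
\end{thm}

The closed complement of a PL $4$-ball in $S^4$ is a ball, so $M$ is standard as soon as one of $X$, $Y$ is a ball. We also need a familiar extension of this fact.

\begin{lemma}\label{lemma:inverse}
If $\bdd Y\cong S^3$ and two embeddings of $Y$ in $S^4$ have closed complements $X$ and $X'$, then $X\cong X'$.
\end{lemma}

\begin{proof}
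Orient both copies of $S^4$ compatibly with $Y$, and let a hat denote capping off with a ball. Then $\hat X\#\hat Y\cong S^4\cong\hat Y\#\hat X'$, so $\hat X\cong\hat X\#\hat Y\#\hat X'\cong\hat X'$. Now remove the balls.
\end{proof}

\section{Compression sequences}

Write $S^4=B^4_-\cup B^4_+$, with the two hemispheres meeting in $S^3_0$. Let $S\subset S^3_0$ be a closed surface, possibly disconnected.

\begin{defin}
A {\em compression sequence} for $S$ is a sequence of surfaces $S=S_0,S_1,\dots,S_m$ in $S^3$ such that $S_m$ is a union of spheres and each $S_i$ is obtained from $S_{i-1}$ by surgery along a disk $D_i$ with $D_i\cap S_{i-1}=\bdd D_i$. The curve $c_i=\bdd D_i$ may be inessential.
\end{defin}

We always isotope $c_i$ off the scars of the earlier surgeries, so that $c_1,\dots,c_m$ are disjoint curves on $S$. They cut $S$ into planar pieces.

Perform the surgeries at increasing heights in $B^4_+$. Then cap off the spheres one at a time, each by a horizontal $3$-ball that misses the remaining spheres. The result is a $3$-manifold $N\subset B^4_+$ with boundary $S$, which we call a {\em trace}. It consists of one handlebody for each component of $S$, and the $c_i$ are meridians. Each component of $N$ is a trace for its own boundary.

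Read from the top down, the handles of $N$ have index $0$ or $1$. Each adds a handle of the same index to one complementary region and leaves the others unchanged \cite[Lemma 4.4]{S2}. Hence
\begin{equation}\label{eq:hb}
\text{every closed component of $B^4_+-N$ is a $4$-dimensional handlebody.}
\end{equation}

For the rest of this section $S$ is connected, of genus $h$, with closed sides $Z$ and $V$ in $S^3_0$. Let $Z^+$ and $V^+$ be the corresponding sides of $N$ in $B^4_+$. Let $Z_i$ and $V_i$ be the corresponding sides of $S_i$; these may be disconnected. Call $c_i$ a {\em $Z$-curve} if $D_i\subset Z_{i-1}$ and a {\em $V$-curve} if $D_i\subset V_{i-1}$. Call it {\em separating} if it separates its component of $S_{i-1}$. Exactly $h$ of the curves are non-separating. Since closed surfaces in $S^3$ separate, $D_i$ separates the component of $Z_{i-1}$ or $V_{i-1}$ containing it exactly when $c_i$ is separating.

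\begin{defin}
The {\em rank} of $N$ over $Z$ is the number $r$ of non-separating $V$-curves.
\end{defin}

The next lemma is the handle count of \cite[Section 4]{S2} in this notation.

\begin{lemma}\label{lemma:count}
Let $s$ be the number of separating $V$-curves.
\begin{enumerate}
\item $Z^+$ is obtained from a collar $Z\times I$ by attaching $r+s$ handles of index $2$ and $s$ handles of index $3$.
\item $Z^+$ has genus $h-r$ and $V^+$ has genus $r$.
\item $H_1(Z)\to H_1(Z^+)$ is onto, and its kernel has rank $r$.
\end{enumerate}
\end{lemma}

\begin{proof}
Replacing the last cap by the complementary $3$-ball is an isotopy across the pole, so we may assume that the pole lies in $V^+$. As the height increases, $Z^+$ gains a $j$-handle exactly when a $j$-handle of $N$ is attached on the $V$ side \cite[Lemma 4.3]{S2}. This gives $r+s$ handles of index $2$. Now $V_m$ has $s+1$ components. A cap on the $V$ side removes one of them, a cap on the $Z$ side does not change their number, and one component is left at the end. So there are $s$ handles of index $3$, proving (1).

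It follows that $\chi(Z^+)=\chi(Z)+r=1-(h-r)$. Together with \eqref{eq:hb} and the symmetric count for $V^+$, this gives (2). Since $H_1(Z)\cong\mathbb Z^h$, (3) follows from (1) and (2).
\end{proof}

Whether given curves come from a compression sequence can be decided in the fundamental groups of $Z$ and $V$.

\begin{lemma}[Recognition Lemma]\label{lemma:recog}
Let $c_1,\dots,c_m$ be disjoint simple closed curves that cut $S$ into planar pieces, each labelled $Z$ or $V$. They are the curves of a compression sequence, with this order and these labels, if and only if each $c_i$ lies in the normal closure of $c_1,\dots,c_{i-1}$ in the fundamental group of the side with which $c_i$ is labelled.
\end{lemma}

\begin{proof}
Suppose that surgeries along $c_1,\dots,c_i$ have been carried out. Let $Z[i]$ be the abstract manifold obtained by attaching $2$-handles to $Z$ along all of $c_1,\dots,c_i$. Its boundary is $S_i$, and its fundamental group is $\pi_1(Z)/\langle\!\langle c_1,\dots,c_i\rangle\!\rangle$.

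We claim that $Z[i]$ is obtained from $Z_i$ by deleting some balls from the interior and identifying the resulting spheres in pairs. Assume this for $i-1$. If $c_i$ is a $V$-curve, then $Z[i-1]$ and $Z_{i-1}$ receive the same $2$-handle. If $c_i$ is a $Z$-curve, take the deleted balls to miss $D_i$. Then $D_i$ and the core of the new $2$-handle form a sphere in $Z[i]$. Cutting along this sphere and capping off with balls gives $Z[i-1]$ cut along $D_i$. This proves the claim.

So the fundamental group of each component of $Z_i$ is a free factor of $\pi_1(Z[i])$. Thus $c_{i+1}$ is null-homotopic in $Z[i]$ if and only if it is null-homotopic in $Z_i$. By Dehn's Lemma this happens if and only if it bounds a properly embedded disk in $Z_i$. The same holds for $V$, and the lemma follows by induction.
\end{proof}

\begin{lemma}\label{lemma:few}
If $h\geq 2$ and $r\geq 1$, then $Z^+$ is obtained from $Z\times I$ by attaching $2$-handles and at most $h-2$ handles of index $3$.
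\end{lemma}

\begin{proof}
Since $\bdd Z^+=Z\cup_S N$, Theorem \ref{thm:LP} shows that the pair $(Z^+,Z)$, and hence $r$, depends only on $Z$ and the meridians of $N$. So we may use a shortest compression sequence that gives the handlebody $N$. We show that then $s\leq h-2$.

If $c_i$ bounded a disk in $S_{i-1}$, it would lie in the normal closure of the earlier curves in $\pi_1(S)$. The other curves would still span a subgroup of rank $h$ in $H_1(S)$, and so would still cut $S$ into planar pieces. By Lemma \ref{lemma:recog} we could omit $c_i$. So in a shortest sequence every $c_i$ is essential in $S_{i-1}$. Spheres then arise only by compressing tori, and are not touched again. If $t\leq h$ of the surgeries are done on tori, then $S_m$ has $t$ components, $t-1$ curves are separating, and $m=h+t-1$. In particular $s\leq h-1$.

Suppose $s=h-1$. Then $m=2h-1$, every separating curve is a $V$-curve, and every non-separating surgery is done on a torus. As no $Z$-curve is separating, each component of each $V_i$ has connected boundary. A component that receives a $2$-handle is thereafter bounded by a sphere and is left alone. So every component of $V_i$ whose boundary has positive genus was obtained from $V$ just by cutting along disks.

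Since $r\geq 1$ there is a non-separating $V$-curve $c_j$, and we have just seen that $D_j\subset V$. By Lemma \ref{lemma:recog} we may move $c_j$ to the front of the list. This gives another shortest sequence, which begins with a non-separating surgery on a surface of genus $h\geq2$. For it $t<h$, contradicting $m=2h-1$.
\end{proof}

\section{Reimbedding via equations over groups}

\begin{thm}[Gerstenhaber--Rothaus \cite{GR}]\label{thm:GR}
Let $G$ be a residually finite group and let $u_1,\dots,u_h\in G*\langle t_1,\dots,t_h\rangle$. If the matrix of exponent sums of the $t_j$ in the $u_i$ is non-singular, then $G$ injects into $\langle G,t_1,\dots,t_h\mid u_1,\dots,u_h\rangle$.
\end{thm}

This is proved in \cite{GR} for finite groups, and the stated form follows by passing to finite quotients. Fundamental groups of compact $3$-manifolds are residually finite, by \cite{He} and geometrization.

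\begin{lemma}\label{lemma:rankzero}
Suppose $S$ is connected, with sides $Z$ and $V$, and has a trace $N$ of rank $0$ over $Z$.
\begin{enumerate}
\item $V\cup_S N\cong S^3$.
\item The inclusions of $Z$ and of $N$ into $Z^+$ induce isomorphisms on homology.
\item Let $E$ be any connected $3$-manifold having $S$ as a boundary component. A loop in $E$ that is null-homotopic in $E\cup_S Z$ is null-homotopic in $E\cup_S N$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma \ref{lemma:count}, $V^+$ is a ball. Its boundary is $V\cup_SN$, which gives (1). The Mayer--Vietoris sequence of $B^4_+=Z^+\cup_NV^+$ gives (2) for $N$. For $Z$, use Lemma \ref{lemma:count}(3) and $H_2(Z)=0$.

For (3), consider the space $P=E\cup_SZ^+$. It contains both $E\cup_SZ$ and $E\cup_SN$. The groups $\pi_1(N)$ and $\pi_1(Z^+)$ are free of rank $h$. Choose bases $x_1,\dots,x_h$ and $t_1,\dots,t_h$ for them, and let $w_i(t_1,\dots,t_h)$ be the image of $x_i$. Put $G=\pi_1(E\cup_SN)$, and write $\bar x_i$ for the image of $x_i$ in $G$. Since $P=(E\cup_SN)\cup_NZ^+$, van Kampen's theorem gives
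$$\pi_1(P)=\langle G,t_1,\dots,t_h\mid \bar x_1^{-1}w_1,\dots,\bar x_h^{-1}w_h\rangle .$$
The matrix of exponent sums is that of the isomorphism $H_1(N)\to H_1(Z^+)$. So $G\to\pi_1(P)$ is injective, by Theorem \ref{thm:GR}. A loop in $E$ that is null-homotopic in $E\cup_SZ$ is null-homotopic in $P$, and so is trivial in $G$.
\end{proof}

A rectified critical level embedding of a closed connected $3$-manifold $M$ in $S^4$ is the union of two traces $M^\pm\subset B^4_\pm$ of one connected surface $F\subset S^3_0$. We call it a {\em rectified embedding} for short. Let $X$ and $Y$ be its closed complementary components, in either order, and put
$$A=X\cap S^3_0,\quad B=Y\cap S^3_0,\quad X^\pm=X\cap B^4_\pm,\quad Y^\pm=Y\cap B^4_\pm .$$
By \eqref{eq:hb}, $Y$ is the union along $B$ of two $4$-dimensional handlebodies with boundaries $B\cup_FM^\pm$. So by Theorem \ref{thm:LP}, $Y$ is determined by $B$ and the meridians of $M^+$ and $M^-$. In the same way $X$ is determined by $A$ and these meridians.

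\begin{lemma}[Replacement Lemma]\label{lemma:replace}
Let $Z$ be a $3$-manifold with connected boundary in the interior of $A$. Suppose $\bdd Z$ has a trace $N$ of rank $0$ over $Z$. Let $A'$ be the abstract manifold obtained from $A$ by replacing $Z$ with the handlebody $N$. Then $A'\cup_FB\cong S^3$, and $M$ has a rectified embedding with this equator and with the same handlebodies $M^\pm$. Its complementary component containing $B$ is homeomorphic to $Y$.
\end{lemma}

\begin{proof}
The first assertion is Lemma \ref{lemma:rankzero}(1). Let $c_1,\dots,c_m$ be the labelled curves for $M^+$. We check that they satisfy the condition of Lemma \ref{lemma:recog} in $A'\cup_FB$. For the $B$-curves nothing has changed. If $c_i$ is an $A$-curve, let $E$ be the closure of $A-Z$ with $2$-handles attached along $c_1,\dots,c_{i-1}$. By Lemma \ref{lemma:recog}, $c_i$ is null-homotopic in $E\cup Z$. By Lemma \ref{lemma:rankzero}(3) it is null-homotopic in $E\cup N$, which is the required condition.

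So the same curves give a compression sequence in the new $3$-sphere, and its trace is again the handlebody $M^+$. The same argument applies to $M^-$. Since $B$ and $M^\pm$ are unchanged, so is $Y$.
\end{proof}

Note that $\bdd Z$ may have any genus, and that $N$ need not be related in any way to $M^+$ or $M^-$.

\section{Handle structure on the complementary components}

In this section $M$ is a homology sphere with a rectified embedding of genus $g$, so $X$ and $Y$ are homology balls. As in \cite{S2}, let $n_x$ and $n_y$ be the genera of $X^-$ and $Y^-$. By Lemma \ref{lemma:count} they count the non-separating $A$-curves and $B$-curves for $M^-$. Thus $n_x+n_y=g$, and the number $n$ of the introduction is $\min\{n_x,n_y\}$.

The Mayer--Vietoris sequence gives an isomorphism
$$H_1(A)\longrightarrow H_1(X^-)\oplus H_1(X^+).$$
So $X^+$ has genus $n_y$, and similarly $Y^+$ has genus $n_x$. Inverting the height function therefore interchanges $n_x$ and $n_y$. Let $K^\pm$ be the kernel of $H_1(A)\to H_1(X^\pm)$. Then $H_1(A)=K^+\oplus K^-$, and the summands have ranks $n_x$ and $n_y$. Since $H_1(X^\pm)=H_1(A\cup_FM^\pm)$, the group $K^\pm$ is generated by the meridians of $M^\pm$.

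Let $\DD$ be a finite, possibly empty, family of disjoint properly embedded disks in $A$. Cut $A$ along $\DD$ and shrink the components slightly into the interior of $A$. We call the results the {\em pieces} of $\DD$. Each piece $Z$ has connected boundary, whose genus we call the genus of $Z$. Since $A$ is recovered from the pieces by adding collars and $1$-handles, $H_1(Z)$ is a subgroup of $H_1(A)$.

\begin{defin}
A piece $Z$ is {\em mixed} if $H_1(Z)$ meets both $K^+$ and $K^-$ non-trivially. Such a piece has genus at least $2$. Put
$$\delta(\DD)=\sum_{Z\ \mathrm{mixed}}\bigl(\genus(Z)-2\bigr).$$
\end{defin}

We will show that $\delta(\DD)$ bounds the number of $3$-handles needed for the complement of $Y$. The first step is to compress the pieces alongside $F$.

\begin{lemma}\label{lemma:joint}
Any closed surface $S\subset S^3_0$ that is disjoint from $F$ has a trace in $B^4_+$ that is disjoint from $M^+$.
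\end{lemma}

\begin{proof}
Carry $S$ upwards, writing $S'$ for its current state. Just below a $2$-handle of $M^+$ with core $D$, make $S'$ transverse to $D$. The intersection consists of circles. Surger $S'$ along innermost subdisks of $D$ until it misses $D$. It can then be carried past the handle.

Above the last $2$-handle, the level surface $F'$ of $M^+$ is a union of spheres. As long as $S'$ has a component of positive genus, the Loop Theorem gives a compressing disk for the whole surface $F'\cup S'$ in $S^3$. Its boundary is essential, so it lies on $S'$. Compress along such disks until $S'$ too consists of spheres.

Just below each $3$-handle of $M^+$, cap off the spheres of $S'$ that lie inside that ball, innermost first. Above the top of $M^+$, cap off the rest.
\end{proof}

Let $Z_1,\dots,Z_q$ be some of the pieces, including all those that are not handlebodies. Lemma \ref{lemma:joint} gives traces $N_j^+$ for the surfaces $\bdd Z_j$ that are disjoint from each other and from $M^+$. Let $r_j$ be the rank of $N_j^+$ over $Z_j$. Each of $M^+$ and $N_i^+$, $i\neq j$, is connected and has its boundary outside $Z_j$, so it misses $Z_j^+$. Hence the $Z_j^+$ are disjoint submanifolds of $X^+$. Let $H$ be the result of replacing each $Z_j\subset A$ by $N_j^+$.

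\begin{prop}\label{prop:decomp}
The manifold $H$ is a handlebody, and $X$ is obtained from $X^-\cup Z_1^+\cup\dots\cup Z_q^+$ by attaching $n_x-\sum r_j$ handles of index $2$. If this number is zero then $H=M^+$.
\end{prop}

\begin{proof}
$H$ is connected, and is made by attaching $1$-handles to the handlebodies $N_j^+$ and to the remaining pieces, which are also handlebodies. So it is a handlebody.

Let $R$ be the closure of $X^+-\bigcup Z_j^+$. It is a closed complementary component of the trace $M^+\cup\bigcup N_j^+$, so by \eqref{eq:hb} it is a $4$-dimensional handlebody. Its boundary has the Heegaard splitting $H\cup_FM^+$, and it meets $X^-\cup\bigcup Z_j^+$ exactly in $H$. By Lemma \ref{lemma:heeg}, adding $R$ amounts to attaching $2$-handles, and $H=M^+$ if there are none. To count them, note that $\chi(X)=1$, that $\chi(X^-)=1-n_x$, and that adding $Z_j^+$ raises the Euler characteristic by $r_j$.
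\end{proof}

\begin{thm}\label{thm:handles}
Let $M$ be a homology sphere with a rectified embedding in $S^4$, and let $\DD$ be any family of disjoint properly embedded disks in $A$. Then $Y$ has an embedding in $S^4$ whose closed complement is built from one $0$-handle, $n$ $1$-handles, $n+k$ $2$-handles and $k$ $3$-handles, where $k\leq\delta(\DD)$. If $M\cong S^3$, then $X$ itself has such a handle structure.
\end{thm}

\begin{proof}
Invert the height function if necessary, so that $n_x=n$.

Suppose some piece $Z$ is not a handlebody and its boundary has a trace $N$ of rank $0$ over $Z$. Use Lemma \ref{lemma:replace} to reimbed $Y$, replacing $Z$ by $N$. The disks $\DD$ and the other pieces persist in $A'$. By Lemma \ref{lemma:rankzero}(2), inclusion induces isomorphisms
$$H_1(A)\longrightarrow H_1\bigl((A-Z)\cup Z^+\bigr)\longleftarrow H_1(A').$$
These match $H_1(Z)$ with $H_1(N)$, and match the class of each curve in $A-Z$ with the class of the same curve. Since $K^\pm$ is generated by the meridians of $M^\pm$, it follows that $n_x$ and $\delta(\DD)$ are unchanged. The number of pieces that are not handlebodies has dropped. So after finitely many reimbeddings we may assume that there is no such $Z$.

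Let $Z_1,\dots,Z_q$ be the pieces that are still not handlebodies, and choose the $N_j^+$ as above. Then each $r_j\geq1$. By Lemma \ref{lemma:count}(3), the map $H_1(Z_j)\to H_1(Z_j^+)$ has non-trivial kernel. This kernel lies in $K^+$, since $Z_j^+\subset X^+$. The same argument in $B^4_-$ shows that $H_1(Z_j)$ meets $K^-$ non-trivially. So every $Z_j$ is mixed, and in particular has genus at least $2$.

By Lemma \ref{lemma:few}, adding $Z_j^+$ to $X^-$ amounts to attaching $2$-handles and at most $\genus(Z_j)-2$ handles of index $3$. By Proposition \ref{prop:decomp} the rest of $X$ consists of $2$-handles. So $X$ is obtained from $X^-\cong\natural_n(S^1\times D^3)$ by attaching $2$-handles and $k\leq\delta(\DD)$ handles of index $3$. Since $\chi(X)=1$, the number of $2$-handles is $n+k$.

If $M\cong S^3$, then by Lemma \ref{lemma:inverse} the reimbeddings did not change $X$.
\end{proof}

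\begin{cor}\label{cor:bound}
If $M\cong S^3$ has a rectified embedding of genus $g$, then one of its complementary components has a handle structure with one $0$-handle, $n\leq g/2$ handles of index $1$, some $2$-handles, and at most $\max\{g-3,0\}$ handles of index $3$.
\end{cor}

\begin{proof}
If $g=0$, take $\DD=\emptyset$. Otherwise $F$ has a compressing disk $D$, which we may suppose lies in $A$. Take $\DD=\{D\}$. There is either one piece, of genus $g-1$, or there are two pieces whose genera are positive and sum to $g$. In both cases $\delta(\DD)\leq\max\{g-3,0\}$.
\end{proof}

\section{The Schoenflies Conjecture in higher genus}

\begin{thm}\label{thm:main}
Let $M\cong S^3$ have a rectified embedding in $S^4$ of any genus. Choose the direction of the height function so that $n_x=n$. Then $M$ is standard in each of the following cases.
\begin{enumerate}
\item[(a)] $n=0$.
\item[(b)] $n=1$, and one of $A$, $B$ can be cut along disks into pieces of genus at most $2$. It is enough that the mixed pieces have genus at most $2$.
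\item[(c)] $n=1$, and some curve on $F$ either bounds a disk in $A$ but not in $M^+$, or bounds a disk in $B$ but not in $M^-$.
\end{enumerate}
For $n\geq2$, the condition on the pieces in {\rm(b)} implies that $M$ is standard provided weak generalized Property R holds for $n$ components.
\end{thm}

\begin{proof}
In case (a), $K^+=0$, so no piece is mixed. By Theorem \ref{thm:handles}, $X$ consists of a single $0$-handle.

Interchanging $X$ with $Y$ and at the same time inverting the height function preserves $n_x$. So in (b) and (c) we may assume that the disks lie in $A$.

In case (b), $\delta(\DD)=0$. Then $X$ has $n$ handles of index $1$, $n$ of index $2$ and none of index $3$, and Theorem \ref{thm:R} applies. This also proves the final assertion.

In case (c), let $\DD$ consist of the given disk $D$, and make the reimbeddings in the proof of Theorem \ref{thm:handles}. They do not change $D$ or $M^+$. Suppose a piece $Z_1$ remains that is not a handlebody. Then $r_1\geq1=n_x$, so Proposition \ref{prop:decomp} gives $H=M^+$. But $D\subset H$, and $\bdd D$ is not a meridian of $M^+$. So every piece has become a handlebody, and (b) applies.
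\end{proof}

The third case listed in the introduction is an instance of (c). There the cocore of the highest $1$-handle is a disk in $A$ whose boundary is a non-separating meridian of $M^-$. As $M$ is a sphere, this curve is not a meridian of $M^+$.

Case (a) extends \cite[Proposition 4.5]{S2}, in which all the $0$- and $1$-handles lie on one side. Case (b) and the final assertion extend \cite[Propositions 3.3 and 5.3]{S2}, which cover the case in which $A$ or $B$ is a handlebody. The main result of \cite{S2} is also a special case.

\begin{cor}[Scharlemann]\label{cor:three}
A $3$-sphere with a rectified embedding of genus at most $3$ is standard.
\end{cor}

\begin{proof}
Here $n\leq1$, and after at most one compression every component of $F$ has genus at most $2$.
\end{proof}

In genus $4$ one further case can be excluded.

\begin{prop}\label{prop:four}
Suppose a non-standard $3$-sphere $M$ has a rectified embedding of genus $4$. Then either
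\begin{itemize}
\item $n=2$, or
\item $n=1$, the surface $F$ compresses into both $A$ and $B$, and on each side a maximal compression leaves a component of genus exactly $3$.
\end{itemize}
\end{prop}

\begin{proof}
By Theorem \ref{thm:main}(a) we may assume $n_x=n=1$. By Theorem \ref{thm:main}(b) and the symmetry used in its proof, it suffices to show that $F$ compresses into $B$.

Suppose not. Omit inessential curves from the sequence for $M^-$, as in the proof of Lemma \ref{lemma:few}. Its first disk $D$ is then a compressing disk for $F$, so it lies in $A$. By Theorem \ref{thm:main}(b), some piece $Z_1$ of $\{D\}$ has genus $3$. Apply Proposition \ref{prop:decomp} to all the pieces. If $r_1=0$, then Lemma \ref{lemma:replace} replaces $Z_1$ by a handlebody, and Theorem \ref{thm:main}(b) shows that $Y$ is a ball. So $r_1\geq1$ and $H=M^+$.

Now $\bdd D$ is a meridian of both $M^+$ and $M^-$, so it separates $F$. Thus there is a second piece $Z_2$, of genus $1$, and $M^+=N_1^+\natural N_2^+$. The remainder of the sequence for $M^-$ gives traces $N_j^-\subset B^4_-$ of the surfaces $\bdd Z_j$, with $M^-=N_1^-\natural N_2^-$. Each $N_j^-\cup N_j^+$ is a connected summand of $M$, hence a $3$-sphere, and it has a rectified embedding of genus at most $3$. By Corollary \ref{cor:three}, $W_j=Z_j^-\cup Z_j^+$ is a ball.

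The ball $W_1\natural W_2$ is the union of the two $4$-dimensional handlebodies $Z_1^\pm\natural Z_2^\pm$ along $Z_1\natural Z_2=A$, and their boundaries are $A\cup_FM^\pm$. By Theorem \ref{thm:LP} it is homeomorphic to $X$. This contradicts the assumption on $M$.
\end{proof}

\noindent{\bf Remark:} We have not been able to exclude either alternative. In the second, Theorem \ref{thm:handles} gives $X$ a single $1$-handle but may leave one $3$-handle. Embeddings with $g=4$ and $n=2$ include Gompf's embedding that carries the Akbulut--Kirby presentation of the trivial group. He showed by other means that this one is standard; see \cite[Section 6]{Gom} and \cite[Section 2]{AF}.

\end{document}
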